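# A short proof of the Gaál–Révész theorem on doubly positive functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gaál and Révész proved that a finite real measure on a locally compact abelian group is nonnegative on all continuous nonnegative positive definite functions if and only if it is the sum of a nonnegative measure, a measure of positive type and an odd measure. We give a one-page proof from textbook facts. The decomposition comes from a single application of the algebraic Hahn–Banach theorem. The method also shows that the theorem holds on a general locally compact group exactly when the group is amenable.

## 1. Introduction

### Definitions

Let $G$ be a locally compact abelian group with Haar measure $\lambda$, also written $dy$. Let $M(G)$ be the space of real regular Borel measures of finite total variation, and write $\rho(f)=\int f\,d\rho$.

A function $f$ is *positive definite* if all matrices $(f(x_i-x_j))_{i,j}$ are positive semidefinite. Let $D$ be the set of real continuous positive definite functions. It is a convex cone, it contains the nonnegative constants, and it is closed under products by Schur's product theorem. Each $f\in D$ is even and satisfies $|f|\le f(0)$. The nonnegative members of $D$ are called *doubly positive*.

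For $u\in C_c(G,\mathbb C)$ put $\tilde u(x)=\overline{u(-x)}$, so that
$$
(u*\tilde u)(x)=\int u(x+y)\,\overline{u(y)}\,dy .
$$
This function is continuous and compactly supported. It is positive definite, because its matrices are Gram matrices of translates of $u$. Its even part equals its real part, which belongs to $D\cap C_c$.

A measure $\tau$ is *of positive type* if $\tau(u*\tilde u)\ge0$ for all $u\in C_c(G,\mathbb C)$. A measure $o$ is *odd* if $o(-E)=-o(E)$ for all Borel sets $E$.

### The theorem

Halász asked for which $\mu,\nu\in M(G)$ and $C\in\mathbb R$ the inequality $\int f\,d\nu\le C\int f\,d\mu$ holds for all doubly positive $f$. The answer is the following theorem, applied to $\rho=C\mu-\nu$.

**Theorem 1 (Gaál–Révész [6]).** *For $\rho\in M(G)$ the following are equivalent.*

- **(a)** *$\rho(f)\ge0$ for every doubly positive $f$.*
- **(b)** *$\rho(f)\ge0$ for every doubly positive $f$ of compact support.*
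- **(c)** *$\rho=\sigma+\tau+o$ with $\sigma,\tau,o\in M(G)$, where $\sigma\ge0$, $\tau$ is of positive type, and $o$ is odd.*

The corresponding condition for doubly positive functions vanishing at infinity lies between (a) and (b), so it is equivalent to them as well. Thus the statement contains the main theorem of [6] in all three of its forms, namely Theorems 1, 2 and 4 in the arXiv numbering.

### Previous work

The only proof of Theorem 1 that I know of is the original one. It works in $C_0(G)$, where in general neither the cone of nonnegative functions nor the cone of positive definite functions has an interior point. It has four ingredients.

1. A theorem of Jeyakumar and Wolkowicz [9] is quoted: if $A,B$ are closed convex cones in a Banach space and $B-A$ is a closed subspace, then the dual cones satisfy $(A\cap B)^+=A^++B^+$.
2. To check its hypothesis, every real function in $C_0(G)$ is shown to have a positive definite majorant in $C_0(G)$. The majorant is an infinite series built from dyadic level sets.
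3. The dual cone of $D\cap C_0(G)$ is identified. This uses the existence of $L^2$ convolution square roots, an $L^2$ approximation lemma, and a comparison of real and complex notions of positive type.
4. A quoted lemma supplies positive definite cutoff functions.

The use of an intersection formula for dual cones goes back to Virosztek [13]. He treated related problems on $\mathbb Z^d$, where the positive definite cone has an interior point in $\ell^1$. The recent work of Berdysheva, Farkas, Gaál, Ramabulana and Révész [3] on Delsarte's problem follows [6] and again rests on the Jeyakumar–Wolkowicz theorem. Related duality theorems for the Turán and Delsarte problems are proved in [4, 10].

### What is new

The proof below dispenses with ingredients 1–3 and proves ingredient 4 in a few lines. The main observation is that **the majorants need not lie in the space on which Hahn–Banach is applied**. We apply that theorem on $C_c(G,\mathbb R)$, but allow majorants from all of $D$. Constants are then majorants, so nothing has to be constructed.

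As a result, the hard implication (a)⇒(c) needs no completeness, no closedness of cones, no approximation and no Fourier analysis. It does not use commutativity either. This leads to Theorem 2 in Section 3, a noncommutative extension of the kind suggested in the introduction of [6].

The individual devices are classical. Upper envelopes are used in this way in the Riesz–Krein extension theorem and in Edwards' theorem on Jensen measures [5, 8]. The cutoff lemma is the usual derivation of Følner sets from polynomial growth. Inequality (2) below is a known property of measures of positive type; see [1, Section 4]. All three are proved here in the form needed.

Apart from elementary topology and integration theory, we use three textbook theorems.

- **Hahn–Banach.** Every finite sublinear functional on a real vector space dominates a linear functional.
- **Riesz representation.** Every bounded positive linear functional on $C_c(G,\mathbb R)$ is integration against a nonnegative member of $M(G)$.
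- **Bochner** [11, 1.4.3]. Every continuous positive definite function has the form $f(x)=\int_{\widehat G}\gamma(x)\,dm(\gamma)$, with $m$ a finite nonnegative regular measure on the dual group.

Bochner's theorem is used once, in the easy implication (c)⇒(a). Section 3 shows how to avoid it.

## 2. Proof of Theorem 1

### The decomposition: (a) implies (c)

For $f\in C_c(G,\mathbb R)$ define
$$
p(f)=\inf\{\rho(g):\ g\in D,\ g\ge f\}.
$$
The constant $\|f\|_\infty$ is an admissible $g$. For every admissible $g$, the function $g+\|f\|_\infty$ is doubly positive, so (a) gives $\rho(g)\ge-\rho(1)\|f\|_\infty$. Hence
$$
|p(f)|\le\rho(1)\,\|f\|_\infty. \tag{1}
$$
Since $D$ is a convex cone, $p$ is sublinear. By Hahn–Banach there is a linear functional $L\le p$ on $C_c(G,\mathbb R)$.

If $f\le0$, then $g=0$ is admissible, so $L(f)\le0$. Thus $L$ is positive, and by (1) it is bounded. It is therefore integration against a measure $\sigma\ge0$ in $M(G)$.

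If $f\in D\cap C_c$, then $g=f$ is admissible, so $\sigma(f)\le p(f)\le\rho(f)$. Let $\tau$ and $o$ be the even and odd parts of $\rho-\sigma$. For every $u\in C_c(G,\mathbb C)$, the even part of $u*\tilde u$ is $\operatorname{Re}(u*\tilde u)\in D\cap C_c$. Therefore
$$
\tau(u*\tilde u)=(\rho-\sigma)\big(\operatorname{Re}(u*\tilde u)\big)\ge0 .
$$
So $\tau$ is of positive type, and $\rho=\sigma+\tau+o$. ∎

### A cutoff

**Lemma.** *Let $K\subset G$ be compact and $0<\varepsilon<1$. There is a nonnegative $u\in C_c(G,\mathbb R)$ such that $k=u*\tilde u$ satisfies $0\le k\le1$ on $G$ and $k\ge1-\varepsilon$ on $K$.*

*Proof.* Enlarge $K$ to a compact neighbourhood of $0$. Write $A_n=A+\dots+A$ for the $n$-fold sum of a set $A$. By compactness, $K_2\subset K+F$ for some finite set $F$, and by induction $K_{n+1}\subset K+F_n$. Commutativity gives $|F_n|\le(n+1)^{|F|}$. So the positive numbers $\lambda(K_n)$ grow at most polynomially, and hence some $n$ satisfies
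$$
\lambda(K_n)\ge(1-\varepsilon)\,\lambda(K_{n+2}).
$$
The set $K_{n+2}$ is a neighbourhood of $K_{n+1}$, so Urysohn's lemma gives a continuous $v$ with $\mathbf 1_{K_{n+1}}\le v\le\mathbf 1_{K_{n+2}}$. Then $0\le v*\tilde v\le\lambda(K_{n+2})$ everywhere. For $x\in K$ and $y\in K_n$ we have $v(x+y)v(y)=1$, so $v*\tilde v\ge\lambda(K_n)$ on $K$. Take $u=v/\sqrt{\lambda(K_{n+2})}$. ∎

### Each of (b) and (c) implies (a)

Let $f$ be doubly positive, and take $k=u*\tilde u$ from the lemma. Then
$$
|\rho(f)-\rho(fk)|\le f(0)\big(\varepsilon\,|\rho|(G)+|\rho|(G\setminus K)\big).
$$
By regularity, the right side can be made arbitrarily small. It is therefore enough to show that $\rho(fk)\ge0$.

The function $fk$ is doubly positive and compactly supported, so under (b) we are done.

Under (c), we have $\sigma(fk)\ge0$ and $o(fk)=0$, since $fk$ is nonnegative and even. For each character $\gamma$ we have $\gamma k=(\gamma u)*\widetilde{\gamma u}$, because $\gamma(x+y)\overline{\gamma(y)}=\gamma(x)$. The theorems of Bochner and Fubini now give
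$$
\tau(fk)=\int_{\widehat G}\tau\big((\gamma u)*\widetilde{\gamma u}\big)\,dm(\gamma)\ge0. \tag{2}
$$
Hence $\rho(fk)\ge0$ in this case too.

Since (a) trivially implies (b), Theorem 1 is proved. ∎

## 3. A by-product: noncommutative groups

This section is not needed for Theorem 1.

Let $G$ now be any locally compact group, written multiplicatively, with identity $e$ and left Haar measure $dy$. Positive definiteness refers to the matrices $(f(x_ix_j^{-1}))_{i,j}$, and parity refers to the map $x\mapsto x^{-1}$. With $\tilde u(x)=\overline{u(x^{-1})}$ we have
$$
(u*\tilde u)(x)=\int u(xy)\,\overline{u(y)}\,dy .
$$
The other definitions are unchanged. The elementary facts about $D$ and $u*\tilde u$ stated in Section 1 remain true.

**Theorem 2.** *The implication* (a)⇒(c) *holds on every locally compact group $G$. If $G$ is amenable, then* (a), (b) *and* (c) *are equivalent for every $\rho\in M(G)$. If $G$ is not amenable, then some $\rho\in M(G)$ satisfies* (c) *but not* (a).

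We use the theorems of Reiter and Hulanicki [2, Appendix G.3]. They state that amenability is equivalent to each of the following conditions.

- **(R)** For every compact $K$ and every $\varepsilon>0$ there is a nonnegative $\varphi\in L^1(G)$ with $\int\varphi=1$ and $\int|\varphi(xy)-\varphi(y)|\,dy\le\varepsilon$ for all $x\in K$.
- **(H)** The constant $1$ is a limit, uniformly on compact sets, of finite sums of functions $u*\tilde u$ with $u\in L^2(G)$.

*Proof.* The proof of (a)⇒(c) in Section 2 applies word for word.

*Suppose that $G$ is amenable.* In the rest of Section 2, only the lemma and inequality (2) used commutativity. We reprove both.

For the lemma, take $\varphi$ as in (R). By density we may assume $\varphi\in C_c$. Put $u=\sqrt\varphi$ and $k=u*\tilde u$. Then $0\le k\le1$ by Cauchy–Schwarz, and for $x\in K$,
$$
k(x)\ge\int\min\{\varphi(xy),\varphi(y)\}\,dy\ge1-\varepsilon .
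$$

For (2), let $f\in D$ and let $\tau\in M(G)$ be of positive type. The kernel $f(xy^{-1})$ is positive semidefinite, so it has a Gram representation $f(xy^{-1})=\langle\xi(x),\xi(y)\rangle$ in a real Hilbert space. The map $\xi$ is continuous, since
$$
\|\xi(x)-\xi(y)\|^2=2f(e)-2f(xy^{-1}).
$$
Thus $w=u\xi$ has compact range, and the closed span of this range has a finite or countable orthonormal basis $(b_j)$. Put $w_j=\langle w,b_j\rangle\in C_c(G,\mathbb R)$. By Parseval's identity and dominated convergence,
$$
f(x)k(x)=\int\langle w(xy),w(y)\rangle\,dy=\sum_j(w_j*\tilde w_j)(x).
$$
The partial sums are bounded in absolute value by $\int\|w(xy)\|\,\|w(y)\|\,dy=f(e)k(x)$. A second use of dominated convergence gives
$$
\tau(fk)=\sum_j\tau(w_j*\tilde w_j)\ge0 .
$$

*Suppose that $G$ is not amenable.* Consider the convex cone generated by the functions
$$
\operatorname{Re}(u*\tilde u)=\tfrac12\big(u*\tilde u+\bar u*\tilde{\bar u}\big),\qquad u\in C_c(G,\mathbb C).
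$$
Since (H) fails, $1$ is not in the closure of this cone in $C(G,\mathbb R)$ for the topology of uniform convergence on compact sets. The continuous linear functionals for this topology are the compactly supported measures. By separation, there is such a measure $\rho$ with
$$
\rho(1)<0\le\rho\big(\operatorname{Re}(u*\tilde u)\big)\qquad\text{for all }u\in C_c(G,\mathbb C).
$$
The even part of $\rho$ is then of positive type, so (c) holds with $\sigma=0$. But (a) fails for $f=1$. ∎

The nonamenable case is essentially Godement's criterion for amenability [7, pp. 76–77]; see also [12]. On abelian groups, using the Gram argument for (2) gives a proof of Theorem 1 with no Fourier analysis at all.
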